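\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ann}{\mathbb A}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
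\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Stability of non-hyperbolic Oseledets splittings\\ for typical transfer operator cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the Lyapunov exponents and Oseledets splitting of a Perron--Frobenius cocycle survive discretisation when the splitting is not hyperbolic. Our cocycles are generated by finitely many operators over a Bernoulli or Gibbs measure. In a holomorphic family whose Lyapunov gap closes only on a small set, we show that stability under Keller--Liverani perturbations spreads from a single hyperbolic parameter to the whole family, in the $L^1$ sense. We apply this to a randomly chosen finite set of analytic expanding circle maps. Almost surely the associated cocycle has infinitely many finite Lyapunov exponents, all of them simple. Each exponent and each Oseledets projection is the limit in probability of its Fej\'er, Galerkin and diffusive approximations. Hence the collapse of the Lyapunov spectrum discovered by Gonz\'alez-Tokman and Quas is exceptional.
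\end{abstract}

\section{Introduction}

Let $T_1,\dots,T_m$ be expanding maps of the circle, one of which is selected at random and applied at each time step. Densities then evolve under a cocycle of Perron--Frobenius operators, to which the multiplicative ergodic theorem assigns Lyapunov exponents and an Oseledets splitting. The top space contains the random invariant density. The later spaces describe coherent structures, and the exponents give their rates of decay \cite{FLQ}. In practice all of these are computed from a finite-rank approximation of the operators. For a single map this is justified by the theorem of Keller and Liverani \cite{KL}, and one would like a similar justification for cocycles.

Crimmins \cite{Cr} proved a random Keller--Liverani theorem, and deduced that the Fej\'er kernel method converges for random expanding circle maps. He assumes that the Oseledets splitting is \emph{hyperbolic}, meaning that its spaces separate at a uniform exponential rate along every realisation; an earlier result of Bogensch\"utz \cite{Bog} has a similar hypothesis. Hyperbolicity is hard to verify, and it fails on open sets (Example \ref{ex:open}). However, it cannot simply be deleted. Gonz\'alez-Tokman and Quas \cite{GTQ} found two analytic expanding maps whose i.i.d.\ composition has infinitely many finite exponents, all but one of which become $-\infty$ under arbitrarily small diffusion. The question is therefore which behaviour is typical outside the hyperbolic regime.

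Earlier results do not answer this. The top Oseledets space is stable under general conditions \cite{FGQ1,GLN}. Lower exponents are stable, for matrices and for certain Hilbert--Schmidt cocycles, when the perturbation is a non-degenerate noise that is resampled at every step \cite{LY,FGQ2,FGQ3}; a numerical scheme is not of this kind. Gonz\'alez-Tokman and Peters \cite{GTP} studied the prevalence of stability among Blaschke products fixing the origin, using the explicit criterion of \cite{GTQ}. The genericity results of \cite{BC,Doan} allow perturbations by general $\omega$-dependent operators. Finally, the exponents of i.i.d.\ products of invertible matrices are continuous \cite{AEV}, but the extensions to singular matrices in \cite{DF,DG} need rank or moment conditions that truncated transfer operators may violate.

Our first result shows that, in a holomorphic family, hyperbolicity is needed at only one parameter. Write $\lambda_1\ge\lambda_2\ge\cdots$ for the exponents and $\Lambda_k=\lambda_1+\dots+\lambda_k$. The precise version is Theorem \ref{thm:family}.

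\begin{mainthm}
Consider cocycles $A(z)$ and $B_n(z)$ on a Banach space, each generated by $m$ operators over a Bernoulli or Gibbs measure, and holomorphic in $z\in U$, where $U\subset\C^p$ is open and connected. Suppose that
\begin{enumerate}
\item they satisfy a common Lasota--Yorke inequality with rate $r$, and $B_n\to A$ in the sense of Keller and Liverani;
\item $A(z_0)$ has a hyperbolic splitting of index $k$ for one $z_0\in U$; and
\item almost every real line parallel to a coordinate axis avoids the set of $z$ for which $A(z)$ has $\lambda_k\le\max\{\lambda_{k+1},\log r\}$.
\end{enumerate}
Then $\Lambda_k(B_n(\cdot))\to\Lambda_k(A(\cdot))$ in $L^1_{\rm loc}(U)$, and locally in measure on $U\cap\R^p$.
\end{mainthm}

Away from $z_0$ there need be no invariant cones, and the collapse in \cite{GTQ} is caused by rare words that are too long for the perturbed and unperturbed products to be compared. We instead prove a Harnack inequality in the parameter for the fluctuations of finite-time exponents (Proposition \ref{prop:harnack}). A bound on these fluctuations at one parameter, at all time scales, implies a mean square bound at nearby parameters, uniformly in $n$. The proof uses a version of the avalanche principle of Goldstein and Schlag \cite{GS}, and BMO estimates for subharmonic functions as in \cite{BGS}. The idea that uniform deviation bounds give continuity of exponents comes from \cite{GS,DK}.

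Our second result verifies these hypotheses for expanding maps; see Theorem \ref{thm:maps}.

\begin{mainthm}
Choose $m\ge2$ real-analytic, orientation-preserving expanding circle maps of the same degree, independently, according to non-degenerate Gaussian laws. Keep them fixed, and compose them according to a Bernoulli or Gibbs measure.
\begin{enumerate}
\item Almost surely, the Perron--Frobenius cocycle has infinitely many finite Lyapunov exponents, and all of them are simple.
\item Under Fej\'er approximation, Fourier--Galerkin truncation or vanishing diffusion, every exponent and every Oseledets projection converges in probability to the true one.
\end{enumerate}
\end{mainthm}

The Gaussian laws may be concentrated as close as we like to any given maps, including those of \cite{GTQ}. No noise is added to the numerical scheme. We know of no earlier convergence theorem for a standard discretisation of a non-hyperbolic Oseledets splitting of a transfer operator cocycle. The convergence is in probability over the choice of maps, and hence almost sure along a subsequence. We do not prove almost sure convergence of the whole sequence, and we do not treat arbitrary ergodic driving.

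To deduce Theorem B from Theorem A we must keep the Lyapunov gaps open for complex maps, outside a set of real codimension two. For this we extend the simplicity criteria of \cite{GR,GM,AV} to non-invertible compact operators. An extra hypothesis is needed to exclude parts of the cocycle that the pinching operator does not detect, and we verify it by a Fredholm argument. For a single map, Bandtlow and Naud \cite{BN} used complex deformations to Blaschke products to obtain infinitely many resonances, and generic resonant states are studied in \cite{Jez}.

Section \ref{sec:prelim} collects preliminaries, whose proofs are in Appendix \ref{app}. Theorem A is proved in Section \ref{sec:family}, the simplicity criterion in Section \ref{sec:simple}, and Theorem B in Section \ref{sec:maps}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words, volumes and Lyapunov exponents}

Fix $m\ge2$, and let $\sigma$ be the shift on $\Omega=\{1,\dots,m\}^\Z$. Throughout, $\PP$ is an invariant probability measure that charges every letter and satisfies, for some $K\ge1$ and all words $w,w'$,
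\begin{equation}\label{eq:qb}
K^{-1}\PP[w]\PP[w']\le\PP[ww']\le K\,\PP[w]\PP[w'].
\end{equation}
Examples are Bernoulli measures, Markov measures with positive transition probabilities, and Gibbs measures of H\"older potentials. We call $(\omega_t)_{t<0}$ the past and $(\omega_t)_{t\ge0}$ the future. By \eqref{eq:qb}, $\PP$ is ergodic, and its density with respect to the product of the laws of the past and the future lies in $[K^{-1},K]$. A function of the past and a function of the future therefore have correlation at most $1-K^{-1}$. Define $\theta_0\in(0,\frac12]$ by $4^{-\theta_0}=1-(2K)^{-1}$, and write $\sd$ for standard deviation. If $f$ depends only on $\omega_0,\dots,\omega_{N-1}$, then
\begin{equation}\label{eq:sd}
\sd(f+f\circ\sigma^N)\le2^{1-\theta_0}\sd(f).
\end{equation}

For an operator $S$ between complex Banach spaces, let
\[
v_k(S)=\sup\big|\det(\varphi_i(Sx_j))_{i,j\le k}\big|,\qquad c_k(S)=\inf_{\operatorname{codim}F<k}\norm{S|_F},
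\]
where $x_j$ and $\varphi_i$ range over unit vectors and unit functionals, and $F$ over closed subspaces. Set $v_0=1$. On a Hilbert space, $c_k$ is the $k$th singular value and $v_k(S)=\norm{\wedge^kS}$.

\begin{lemma}\label{lem:vol}
The function $v_k$ is submultiplicative, and $c_1\cdots c_k\le v_k\le k^kc_1\cdots c_k$. With $C_k=(2k)^{2k}$,
\begin{equation}\label{eq:three}
v_k(S_3S_2)\,v_k(S_2S_1)\le v_k(S_3S_2S_1)\,v_k(S_2)+C_k\,v_k(S_3)\,v_k(S_1)\,v_{k-1}(S_2)\,v_{k+1}(S_2).
\end{equation}
\end{lemma}

Given a tuple $S=(S_1,\dots,S_m)$ of operators and a word $w=w_1\cdots w_N$, let $S_w=S_{w_N}\cdots S_{w_1}$. Let $S^N_\omega=S_{\omega_{N-1}}\cdots S_{\omega_0}$, and define
\[
\Lambda_k(S)=\lim_N\tfrac1N\E\log v_k(S^N_\omega)=\inf_N\tfrac1N\E\log v_k(S^N_\omega),\qquad\lambda_k=\Lambda_k-\Lambda_{k-1},
\]
with $\lambda_k=-\infty$ when $\Lambda_k=-\infty$. We use the multiplicative ergodic theorem in the following form \cite{Bl,GTQ0}. If $\lambda_k>\lambda_{k+1}$, then for a.e.\ $\omega$ there is a closed \emph{slow space} of codimension $k$, on which the norm of $S^N_\omega$ grows at exponential rate at most $\lambda_{k+1}$. Suppose in addition that the $S_i$ are compact operators on a separable Hilbert space, so that $\lambda_j\to-\infty$. Then the slow space has an equivariant complement $E_k(\omega)$, the \emph{fast space}, on which volume grows at rate $\Lambda_k$. It depends only on the past. The annihilator $E_k^*(\omega)$ of the slow space depends only on the future, and is the fast space of the transposed cocycle over $\sigma^{-1}$. We write $\Pi_k(\omega)$ for the projection onto the fast space along the slow space.

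\subsection{Subharmonic functions}

Let $U\subset\C^p$ be open and connected. A \emph{coordinate line} is a real line parallel to one of the $2p$ real axes. If $S(z)$ is holomorphic on $U$, then $\log v_k(S_w(z))$ is plurisubharmonic or identically $-\infty$. The same is true of $\Lambda_k(S(z))$, which is a decreasing limit of positive combinations of such functions.

\begin{lemma}\label{lem:psh}
Let $u_n$ be plurisubharmonic on $U$, locally uniformly bounded above, and bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $u_\infty$. Along any such subsequence:
\begin{enumerate}
\item[(a)] after a further extraction, on almost every coordinate line $u_\infty$ is finite and continuous, and $u_n\to u_\infty$ locally uniformly;
\item[(b)] on $U\cap\R^p$, the function $u_\infty$ is finite almost everywhere and $u_n\to u_\infty$ locally in measure.
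\end{enumerate}
\end{lemma}

Segments $I$ carry normalised Lebesgue measure, and we set $\norm f_*=\norm f_{L^1(I)}+\norm f_{{\rm BMO}(I)}$.

\begin{lemma}\label{lem:bmo}
There is an absolute constant $C$ such that
\[
\int_I|f|^2\le C\norm f_*^2\qquad\text{and}\qquad\int_I|f|^3\le C\norm f_*\int_I|f|^2.
\]
If $D\ge0$ is superharmonic on a disc, and $I$ is the central quarter of a diameter, then $\norm D_*\le C\inf_ID$.
\end{lemma}

\section{Stability in holomorphic families of Lasota--Yorke cocycles}\label{sec:family}

We work in the setting of \cite{Cr}. Let $(X,\norm\cdot)$ be a complex Banach space with a second norm $|\cdot|\le\norm\cdot$ for which the closed unit ball of $\norm\cdot$ is closed. Put $\tnorm S=\sup_{\norm f\le1}|Sf|$, and fix $r\ge0$.

\begin{definition}\label{def:KL}
Let $A$ and $B_n$, $n\ge1$, be $m$-tuples of bounded operators on $X$, holomorphic in $z\in U$. We call $(B_n)$ a \emph{Keller--Liverani approximation} of $A$ if the following hold on each compact subset of $U$. We have $\tnorm{B_{n,i}(z)-A_i(z)}\to0$ uniformly, and there are $C,R$ such that $|A_i(z)f|\le C|f|$ and
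\begin{equation}\label{eq:LY}
\norm{S_wf}\le Cr^{|w|}\norm f+CR^{|w|}|f|
\end{equation}
for all $i$, $w$ and $f$, whenever $S=A(z)$ or $S=B_n(z)$.
\end{definition}

Convergence in operator norm is the special case $|\cdot|=\norm\cdot$, $r=0$.

\begin{definition}
A tuple $S$ is \emph{$k$-hyperbolic} if there are splittings $X=E_\omega\oplus F_\omega$, $\omega\in\Omega$, with $\dim E_\omega=k$ and uniformly bounded projections, such that $S_{\omega_0}E_\omega=E_{\sigma\omega}$, $S_{\omega_0}F_\omega\subset F_{\sigma\omega}$, and
\[
\norm{S^N_\omega f}\ge C^{-1}r_2^N\norm f\quad(f\in E_\omega),\qquad\norm{S^N_\omega|_{F_\omega}}\le Cr_1^N
\]
for some constants $C$ and $r<r_1<r_2$.
\end{definition}

We will use the main theorem of \cite[Section 3]{Cr}: if $A(z_0)$ is $k$-hyperbolic, then so is every tuple that satisfies the same inequality \eqref{eq:LY} and is sufficiently $\tnorm\cdot$-close to $A(z_0)$, with uniform constants. The goal of this section is the following.

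\begin{theorem}\label{thm:family}
Let $(B_n)$ be a Keller--Liverani approximation of $A$. Suppose that $A(z_0)$ is $k$-hyperbolic for some $z_0\in U$, and that for almost every coordinate line $\ell$,
\begin{equation}\label{eq:gap}
\lambda_k(A(z))>\max\{\lambda_{k+1}(A(z)),\log r\}
\end{equation}
at every $z\in\ell\cap U$. Then $\Lambda_k(B_n(\cdot))\to\Lambda_k(A(\cdot))$ in $L^1_{\rm loc}(U)$, and locally in measure on $U\cap\R^p$.
\end{theorem}

\begin{remark}
Pointwise convergence can fail, and it is not enough to assume \eqref{eq:gap} at almost every point. See Example \ref{ex:collapse}.
\end{remark}

Write $u(z)=\Lambda_k(A(z))$ and $u_n(z)=\Lambda_k(B_n(z))$. In this section $L,M,N$ are powers of $2$. Fix $\theta\in(0,\theta_0)$ and define
\[
\cR(S)^2=\sum_NN^{2\theta}\,\E\Big|\frac1N\log v_k(S^N_\omega)-\Lambda_k(S)\Big|^2,
\]
with $\cR(S)=\infty$ if $\Lambda_k(S)=-\infty$. In Section \ref{sec:semi} we show that a bound on $\cR(B_n(z))$ prevents the exponents from dropping, and that such a bound holds near $z_0$. In Section \ref{sec:harnack} we show that it spreads along segments.

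\subsection{Semicontinuity and hyperbolic parameters}\label{sec:semi}

\begin{lemma}\label{lem:usc}
If \eqref{eq:gap} holds at $z$, then for $j\le k+1$,
\[
\limsup_{L\to\infty}\frac1L\,\E\limsup_{n\to\infty}\log v_j(B^L_{n,\omega}(z))\le\sum_{i\le j}\max\{\lambda_i(A(z)),\log r\}.
\]
In particular $\limsup_nu_n(z)\le u(z)$.
\end{lemma}

\begin{proof}
For $i\le k+1$ and a.e.\ $\omega$ there is a closed subspace $F$, of codimension less than $i$, on which $A^N_\omega$ grows at rate at most $\lambda_i$. Write
\[
B^L_{n,\omega}-A^L_\omega=\sum_{t<L}B^{L-t-1}_{n,\sigma^{t+1}\omega}(B_{n,\omega_t}-A_{\omega_t})A^t_\omega
\]
and apply \eqref{eq:LY} to the left factors. The weak norm terms vanish as $n\to\infty$, so
\[
\limsup_nc_i(B^L_{n,\omega})\le\norm{A^L_\omega|_F}+C\sum_{t<L}r^{L-t-1}\norm{A^t_\omega|_F}.
\]
The right side grows at rate at most $\max\{\lambda_i,\log r\}$. Lemma \ref{lem:vol} and the reverse Fatou lemma finish the proof.
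\end{proof}

\begin{lemma}\label{lem:lsc}
If $u_n(z)$ converges and $\liminf_n\cR(B_n(z))<\infty$, then $\lim_nu_n(z)\ge u(z)$.
\end{lemma}

\begin{proof}
Telescoping with the factors $A$ on the left gives $|B_{n,w}f-A_wf|\to0$ for every $w$ and $f$. By the bipolar theorem, the $|\cdot|$-continuous functionals in the dual unit ball are weak-$*$ dense in it, so they suffice in the definition of $v_k$. Hence $\liminf_nv_k(B_{n,w})\ge v_k(A_w)$. Since
\[
u_n(z)\ge\tfrac1N\E\log v_k(B^N_{n,\omega}(z))-N^{-\theta}\cR(B_n(z)),
\]
we get $\lim_nu_n(z)\ge u(z)-N^{-\theta}\liminf_n\cR(B_n(z))$ for every $N$.
\end{proof}

\begin{lemma}\label{lem:start}
Both $|u_n(z)|$ and $\cR(B_n(z))$ are bounded for $z$ near $z_0$ and $n$ large.
\end{lemma}

\begin{proof}
By the theorem of \cite{Cr}, $S=B_n(z)$ is $k$-hyperbolic with uniform constants. This bounds $u_n(z)$. For $i\le k$ we have
\[
c_i(S^N_\omega)\le C\big(c_i(S^N_\omega|_{E_\omega})+\norm{S^N_\omega|_{F_\omega}}\big)\le C'c_i(S^N_\omega|_{E_\omega}).
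\]
Thus $X_N=\log v_k(S^N_\omega)$ differs from $\log v_k(S^N_\omega|_{E_\omega})$ by a bounded amount. For maps between $k$-dimensional spaces, $v_k$ is multiplicative up to a constant depending on $k$, as one sees from Auerbach bases. Hence $X_N+X_N\circ\sigma^N-X_{2N}$ is bounded. It follows that $\E X_N-N\Lambda_k(S)$ is bounded and, by \eqref{eq:sd}, that $\sd(X_N)=O(N^{1-\theta_0})$.
\end{proof}

\subsection{A Harnack inequality for the fluctuations}\label{sec:harnack}

\begin{proposition}\label{prop:harnack}
Let $\ell$ be a coordinate line, and let $z_1\in\ell\cap U$ satisfy \eqref{eq:gap}. Suppose that $\liminf u_n(z)\ge u(z_1)$ as $n\to\infty$ and $z\to z_1$ in $\ell$. Then there are a segment $I\subset\ell$ centred at $z_1$ and constants $C',n_0$ such that
\[
\int_I\cR(B_n(z))^2\,dz\le C'\big(1+\cR(B_n(z_*))^2\big)\qquad\text{for all }z_*\in I\text{ and }n\ge n_0.
\]
\end{proposition}

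\begin{proof}
Below, $C$ denotes an absolute constant, and $C'$ a constant independent of $n$, $z_*$, $M$ and $N$. Choose $g>0$ with $\lambda_k-g\ge\max\{\lambda_{k+1},\log r\}$ at $z_1$. Let $0<\eta\le g/128$. One more smallness condition on $\eta/g$, depending only on $\theta$ and $\theta_0$, is imposed in the last step.

\paragraph{Superharmonic deficits.}
By Lemma \ref{lem:usc} there are $L\ge4g^{-1}\log C_k$ and real functions $\alpha,\beta$ of $\omega_0,\dots,\omega_{L-1}$ with
\[
\E\alpha\le L(u(z_1)+\eta),\qquad\E\beta\le L(2u(z_1)-g+\eta),
\]
that strictly exceed the upper limits in $n$ of $\log v_k(B^L_{n,\omega}(z_1))$ and $\log(v_{k-1}v_{k+1})(B^L_{n,\omega}(z_1))$, respectively. The $B_n$ are uniformly Lipschitz near $z_1$ by Cauchy's estimates, and $v_j$ is uniformly continuous on bounded sets. So for $n\ge n_0$, the functions $\alpha$ and $\beta$ remain upper bounds on a disc $\mathbb D$ centred at $z_1$ in the complex line containing $\ell$. Let $I$ be the central quarter of $\ell\cap\mathbb D$. After shrinking $\mathbb D$ and increasing $n_0$, we have $u_n\ge u(z_1)-\eta$ on $I$. In particular $\E\alpha\ge L(u(z_1)-\eta)$.

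Fix $n\ge n_0$ and $z_*\in I$. For $N\ge L$ let $\alpha_N=\sum_{j<N/L}\alpha\circ\sigma^{jL}$, define $\beta_N$ in the same way, and put
\[
X_N=\log v_k(B^N_{n,\omega}(z)),\qquad D_N=\alpha_N-X_N,\qquad J_N=D_{2N}-D_N-D_N\circ\sigma^N.
\]
Each $D_N(\cdot,\omega)$ is non-negative and superharmonic on $\mathbb D$, and $0\le J_N\le D_{2N}$. Since $\E X_N\ge Nu_n$,
\begin{equation}\label{eq:mean}
\E D_N\le2\eta N\quad\text{on }I.
\end{equation}
By \eqref{eq:sd}, $\alpha_N$ and $\beta_N$ have standard deviation at most $C'N^{1-\theta_0}$. Also $\E(2\alpha_N-\beta_N)\ge(g-3\eta)N$. Hence the event $\Xi_N=\{2\alpha_N-\beta_N<gN/2\}$ has probability at most $C'N^{-2\theta_0}$.

Let $h_N=(D_N-\E D_N)/N$, write $\norm\cdot_2$ for the norm of $L^2(I\times\Omega)$, and define
\[
s_N=\norm{h_N}_2,\qquad y_N=\norm{J_N}_2/N,\qquad t_N=\norm{h_N(z_*,\cdot)}_{L^2(\Omega)}.
\]
There are finitely many words of each length, so these are finite by \eqref{eq:mean} and Lemma \ref{lem:bmo}. The same argument, applied to a large constant minus $X_N$, gives $\norm{X_N}_2\le C'$ for all $N\le2L$. In particular $s_L,y_L\le C'$. From \eqref{eq:sd} we get
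\begin{equation}\label{eq:rec1}
s_{2N}\le2^{-\theta_0}s_N+\tfrac12y_N.
\end{equation}

\paragraph{Large fluctuations carry little of the variance.}
We claim that
\begin{equation}\label{eq:tail}
\big\lVert h_N1_{\{h_N\ge g/64\}}\big\rVert_2\le C\sqrt{\eta/g}\;s_N+Ct_N.
\end{equation}
Apply Lemma \ref{lem:bmo} to $D_N$ and to $\E D_N$. By \eqref{eq:mean}, for each $\omega$,
\[
\norm{h_N}_*\le C\,\frac{D_N(z_*)+\E D_N(z_*)}N\le C(4\eta+|h_N(z_*)|).
\]
If $|h_N(z_*)|>\eta$, this gives $\int_Ih_N^2\le Ch_N(z_*)^2$. Otherwise
\[
\int_Ih_N^21_{\{h_N\ge g/64\}}\le\frac{64}g\int_I|h_N|^3\le\frac{C\eta}g\int_Ih_N^2.
\]
Taking expectations proves \eqref{eq:tail}.

\paragraph{Comparison of consecutive scales.}
Split $\omega_0\cdots\omega_{4N-1}$ into four blocks of length $N$. Write $X^{2}$, $X^{234}$ and so on for $\log v_k$ of the product along the indicated blocks. The deficit of any run of consecutive blocks is at most $D_{4N}$.

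Suppose that $D_{4N}\le gN/8$ and that $\sigma^N\omega,\sigma^{2N}\omega\notin\Xi_N$. Apply \eqref{eq:three} to the blocks $(1,2,34)$ and then to $(2,3,4)$. In both cases the ratio of the second term on the right to the first is at most $C_ke^{2D_{4N}-gN/2}\le1$. Therefore
\[
X^{12}+X^{234}\le X^{1234}+X^2+\log2,\qquad X^{23}+X^{34}\le X^{234}+X^3+\log2.
\]
Adding these gives $J_{2N}\le J_N\circ\sigma^N+\log4$. When the supposition fails we use $J_{2N}\le D_{4N}$. Thus in all cases
\[
J_{2N}\le J_N\circ\sigma^N+\log4+D_{4N}1_{\{D_{4N}>gN/8\}}+\frac{gN}8\big(1_{\Xi_N}\circ\sigma^N+1_{\Xi_N}\circ\sigma^{2N}\big).
\]
By \eqref{eq:mean}, $\E D_{4N}\le gN/16$. So $D_{4N}>gN/8$ implies $h_{4N}\ge g/64$ and $D_{4N}\le8Nh_{4N}$. Now \eqref{eq:tail} yields
\begin{equation}\label{eq:rec2}
y_{2N}\le\tfrac12y_N+C\sqrt{\eta/g}\;s_{4N}+Ct_{4N}+C'N^{-\theta_0}.
\end{equation}

\paragraph{Summation over scales.}
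For a sequence $x$, let $[x]_M=(\sum_{L\le N\le M}N^{2\theta}x_N^2)^{1/2}$. Note that $[t]_\infty\le\cR(B_n(z_*))+C'$. With $C_0=(1-2^{\theta-\theta_0})^{-1}$, the inequalities \eqref{eq:rec1} and \eqref{eq:rec2} give
\[
[s]_{4M}\le C_0[y]_{2M}+C',\qquad[y]_{2M}\le2^{\theta-1}[y]_{2M}+C\sqrt{\eta/g}\,[s]_{4M}+C[t]_\infty+C'.
\]
We require $\eta/g$ to be so small that $2^{\theta-1}+CC_0\sqrt{\eta/g}<1$. Then
\[
[s]_\infty+[y]_\infty\le C'(1+\cR(B_n(z_*))).
\]
Finally, $\E X_N/N-u_n=\sum_{M\ge N}\E J_M/(2M)$, so for $N\ge L$,
\[
\norm{X_N/N-u_n}_2\le s_N+C'N^{-\theta_0}+\sum_{M\ge N}y_M.
\]
The tail sums have weighted norm at most $(1-2^{-\theta})^{-1}[y]_\infty$. The scales $N<L$ contribute at most $C'$, and the proposition follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:family}}

By Lemmas \ref{lem:psh} and \ref{lem:start}, it suffices to show that every $L^1_{\rm loc}$ limit point $u_\infty$ of $(u_n)$ equals $u$. Pass to a subsequence as in Lemma \ref{lem:psh}(a), and let
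\[
\cG=\{z\in U:\liminf_n\cR(B_n(z))<\infty\}.
\]
This Borel set contains a neighbourhood of $z_0$. On almost every coordinate line $\ell$, the inequality \eqref{eq:gap} holds, $u$ and $u_\infty$ are continuous, and $u_n\to u_\infty$ locally uniformly. Let $\ell_0$ be a component of $\ell\cap U$ for such a line, and let $z_1\in\ell_0$ lie in the closure of $\cG\cap\ell_0$.

By Lemma \ref{lem:lsc} and continuity, $u_\infty(z_1)\ge u(z_1)$. So Proposition \ref{prop:harnack} applies at $z_1$. Taking $z_*\in\cG\cap I$ and using Fatou's lemma, we find that almost every point of $I$ lies in $\cG$. The closure of $\cG\cap\ell_0$ is thus both open and closed in $\ell_0$, and $\cG\cap\ell_0$ is either empty or of full measure in $\ell_0$.

It follows that all distributional derivatives of $1_\cG$ vanish, so $\cG$ has full measure in $U$. Lemmas \ref{lem:usc} and \ref{lem:lsc} now give $u_\infty=u$ almost everywhere, and hence everywhere, since both are plurisubharmonic. The statement about $\R^p$ is Lemma \ref{lem:psh}(b). \qed

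\section{Simplicity of the Lyapunov spectrum for compact cocycles}\label{sec:simple}

In this section $A_1,\dots,A_m$ are compact operators on a separable Hilbert space $H$. For a compact operator $S$, let $\cV(S)\subset H$ be the algebraic span of its generalised eigenvectors with non-zero eigenvalues. Let $\cV^*(S)\subset H^*$ be the corresponding space for the transpose.

\begin{definition}
The tuple $A$ is \emph{typical} with respect to a letter $b$ if the following hold.
\begin{enumerate}
\item[(P)] $A_b$ has infinitely many non-zero eigenvalues $\mu_1,\mu_2,\dots$, listed by decreasing modulus. They are algebraically simple and multiplicatively independent. Either their moduli are distinct, or all the $A_i$ commute with a conjugation of $H$.
\item[(T)] Let $e_j$ and $e_j^*$ be the biorthogonal right and left eigenvectors of $A_b$. For every $a\ne b$, all finite minors of the matrix $(e_i^*(A_ae_j))$ are non-zero.
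\item[(V)] For every non-empty word $w$, the space $\cV^*(A_b)$ separates the points of $\cV(A_w)$, and $\cV(A_b)$ separates the points of $\cV^*(A_w)$.
\end{enumerate}
\end{definition}

Conditions (P) and (T) are versions of pinching and twisting \cite{AV}. Condition (V) would be automatic for invertible matrices.

\begin{theorem}\label{thm:simple}
If $A$ is typical and $\lambda_k(A)>-\infty$, then $\lambda_k(A)>\lambda_{k+1}(A)$.
\end{theorem}

We adapt the martingale method of Guivarc'h and Raugi \cite{GR}. Suppose for a contradiction that
\[
\lambda_{k-1}>\lambda_k=\dots=\lambda_d>\lambda_{d+1},\qquad d>k,
\]
where $\lambda_0=\infty$. Fix $a\ne b$ and write $\bA_w=\wedge^kA_w$. For a finite set $J$ of indices, let $e_J$ and $e_J^*$ be the corresponding exterior products, and let $\mu_J=\prod_{j\in J}\mu_j$. The non-zero eigenvalues of $\bA_b$ are the $\mu_J$ with $|J|=k$. They are simple, and no ratio of two of them is a root of unity. Call a multivector $x$ \emph{visible} if $e_J^*(x)\ne0$ for some $J$, and a functional $y$ visible if $y(e_J)\ne0$ for some $J$. We write $[x]$ for the line through $x$.

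\begin{lemma}\label{lem:twist}
(i) If $x\in\wedge^kH$ and $y\in\wedge^kH^*$ are visible, then $y(\bA_gx)\ne0$ for some word $g$.

(ii) There is a visible $x_*\in\wedge^kH$ with the following property. For every probability measure $\nu$ on the projective space of $\wedge^kH$, every neighbourhood $W$ of $[x_*]$ and every $\epsilon>0$, some word $h$ satisfies
\[
\nu\{[x]:\bA_hx\ne0,\ [\bA_hx]\in W\}\ge\nu\{\text{visible lines}\}-\epsilon.
\]
\end{lemma}

\begin{proof}
(i) By Runge's theorem, the Riesz projections $e_J\otimes e_J^*$ are limits of polynomials in $\bA_b$. If $y(\bA_gx)$ vanished for all $g$, we would get $y(e_I)\,e_I^*(\bA_ae_J)\,e_J^*(x)=0$ for all $I,J$. This contradicts (T).

(ii) Let $\mathcal S$ be the norm closure of the set of scalar multiples of the $\bA_w$; it is a semigroup. We first find a rank-one operator $x_*\otimes y_*\in\mathcal S$ such that $x_*$ is visible and $y_*(\bA_ae_J)\ne0$ for all $J$. Let $I=\{1,\dots,k\}$. If $|\mu_k|>|\mu_{k+1}|$, we may take $e_I\otimes e_I^*$.

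Otherwise there is a conjugation. By multiplicative independence, only conjugate eigenvalues can have equal moduli. Hence the dominant eigenvalues of $\bA_b$ are $\mu_I$ and $\mu_{I'}=\overline{\mu_I}$, where $I'=\{1,\dots,k-1,k+1\}$, and we may normalise so that $e_{I'}=\overline{e_I}$. Taking limits of powers of $\bA_b$, we see that $\mathcal S$ contains
\[
R_\vartheta=e^{i\vartheta}e_I\otimes e_I^*+e^{-i\vartheta}e_{I'}\otimes e_{I'}^*\qquad(\vartheta\in\R).
\]
In the basis $e_I,e_{I'}$, the operator $R_0\bA_aR_0$ has matrix $\left(\begin{smallmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{smallmatrix}\right)$, with $\alpha\beta\ne0$ by (T). For a suitable $\vartheta$, the matrix of $R_\vartheta\bA_aR_0$ has eigenvalues $|\alpha|\pm|\beta|$. Its normalised powers therefore converge to some $x_*\otimes y\in\mathcal S$ with $x_*$ visible. By (T), $y_*=yR_{\vartheta'}$ has the required property for all but countably many $\vartheta'$.

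Now let $x$ be visible, and let $t=\max\{|\mu_J|:e_J^*(x)\ne0\}$. Then
\[
t^{-N}y_*(\bA_a\bA_b^Nx)=\sum_{|\mu_J|=t}c_J(\mu_J/t)^N+o(1),
\]
where the $c_J$ are not all zero. Consider the compact group generated by $(\mu_J/t)_J$. Its coordinates restrict to distinct characters on the identity component, because no ratio is a root of unity. So $\sum c_J\zeta_J$ vanishes only on a Haar null set of points $\zeta$ of the group. By equidistribution, $y_*(\bA_a\bA_b^Nx)\ne0$ for a set of $N$ of density one. Averaging over $N$, we find one $N$ for which this holds on a set of $\nu$-measure greater than $\nu\{\text{visible lines}\}-\epsilon$. Take $h=b^Naw$, where a multiple of $\bA_w$ is sufficiently close to $x_*\otimes y_*$.
\end{proof}

Write $A^N_\omega=S+S'$ with $S=A^N_\omega\Pi_d(\omega)$. Expanding the exterior power gives $\norm{\wedge^j(S+S')-\wedge^jS}\le C\sum_{i<j}\norm{\wedge^iS}\norm{S'}^{j-i}$. Since $\lambda_{d+1}<\lambda_d$, it follows that almost surely
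\begin{equation}\label{eq:fast}
\norm{\wedge^jA^N_\omega-\wedge^j(A^N_\omega\Pi_d(\omega))}=o(\norm{\wedge^jA^N_\omega})\qquad(j\le d).
\end{equation}

\begin{lemma}\label{lem:visible}
With positive probability, every non-zero element of $\wedge^kE_d(\omega)$ is visible. The same holds for $\wedge^kE_d^*(\omega)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the support of the law of the line $\wedge^dE_d(\omega)$. By \eqref{eq:qb}, if $[x]\in\Sigma$ and $(\wedge^dA_w)x\ne0$, then $[(\wedge^dA_w)x]\in\Sigma$. For a.e.\ $\omega$, the line $[x]=\wedge^dE_d(\omega)$ belongs to $\Sigma$, and $E_d(\sigma^N\omega)$ returns arbitrarily close to $E_d(\omega)$. By \eqref{eq:fast}, there are then words $w=\omega_0\cdots\omega_{N-1}$ for which a multiple of $\wedge^dA_w$ is arbitrarily close to the rank-one projection $\wedge^d\Pi_d(\omega)$.

For such a word, $\wedge^dA_w$ has a simple dominant eigenvalue whose eigenline attracts $[x]$. This eigenline lies in $\Sigma$. It has the form $\wedge^dV$ with $V\subset\cV(A_w)$, so it is visible by (V). Visibility is an open condition. Hence, with positive probability, $d$ of the functionals $e_i^*$ restrict to a basis of the dual of $E_d(\omega)$. This proves the first claim. The second follows by transposition and time reversal, which preserve our hypotheses.
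\end{proof}

\begin{lemma}\label{lem:rankone}
There are an equivariant line $[x(\omega)]\subset\wedge^kE_d(\omega)$, depending only on the past, and a set $G$ of positive measure with the following property. For a.e.\ $\omega$, the operators $Q_N=\bA^N_{\sigma^{-N}\omega}/\norm{\bA^N_{\sigma^{-N}\omega}}$ satisfy
\[
\sup\{\norm{yQ_N}:\norm y=1,\ y(x(\omega))=0\}\to0\qquad\text{as }N\to\infty\text{ with }\sigma^{-N}\omega\in G.
\]
\end{lemma}

\begin{proof}
By the Markov--Kakutani theorem there is an equivariant family of probability measures $\mathfrak m_\omega$ on the compact projective spaces of $\wedge^kE_d(\omega)$, depending only on the past. Let $\nu_w$ be the average of $\mathfrak m_\omega$ over the pasts that end in $w$. By \eqref{eq:qb},
\begin{equation}\label{eq:push}
\nu_{w'w}\le K^2(\bA_w)_*\nu_{w'}.
\end{equation}
Put $w_N=\omega_{-N}\cdots\omega_{-1}$. For bounded Borel $f$, the martingale $f_N=\int f\,d\nu_{w_N}$ converges almost surely to $\int f\,d\mathfrak m_\omega$. Moreover $\sum_N\E|f_{N+j}-f_N|^2<\infty$ for each $j$. Given $w_N$, any word $g$ precedes it with probability at least $\PP[g]/K$. Therefore, almost surely,
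\begin{equation}\label{eq:GR}
\nu_{gw_N}\to\mathfrak m_\omega\quad\text{weakly, for every word }g.
\end{equation}
Now let $f$ be the indicator of the visible lines. By Lemma \ref{lem:visible}, some $\nu_w$ give these lines mass arbitrarily close to $1$. By Lemma \ref{lem:twist}(ii) and \eqref{eq:push}, there are then words $h$ for which $\nu_h$ is arbitrarily close to $\delta_{[x_*]}$.

By Lemmas \ref{lem:twist}(i) and \ref{lem:visible} and compactness, there are a finite set $\Gamma$ of words, a constant $C$ and a set $G$ of positive measure such that $\norm y\le C\max_{g\in\Gamma}|y(\bA_gx_*)|$ for all $\omega'\in G$ and $y\in\wedge^kE_d^*(\omega')$. Shrink $G$ so that \eqref{eq:fast} is uniform on it. For $N$ with $\sigma^{-N}\omega\in G$, and uniformly over all unit functionals $y$, we obtain
\begin{equation}\label{eq:test}
\norm{yQ_N}\le C\max_{g\in\Gamma}|y(Q_N\bA_gx_*)|+o(1).
\end{equation}

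Consider any $g\in\Gamma$ and any sequence of such $N$ along which $\norm{Q_N\bA_gx_*}$ is bounded below. There is at least one, by \eqref{eq:test}. Along it, the projective actions of $Q_N\bA_g$ are equicontinuous at $[x_*]$. By \eqref{eq:push}, a suitable choice of $h$ makes $\nu_{hgw_N}$ uniformly as close as we like to the Dirac mass at $[Q_N\bA_gx_*]$. By \eqref{eq:GR}, these Dirac masses converge to $\mathfrak m_\omega$. Hence $\mathfrak m_\omega=\delta_{[x(\omega)]}$, and for every $g\in\Gamma$ the distance from $Q_N\bA_gx_*$ to the line $[x(\omega)]$ tends to zero. The conclusion follows from \eqref{eq:test}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:simple}]
Apply Lemma \ref{lem:rankone} also to the transposed cocycle. We obtain an equivariant line $[y(\omega)]\subset\wedge^kE_d^*(\omega)$, depending only on the future, and a set $G^*$ of positive measure such that
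\begin{equation}\label{eq:dual}
\norm{\bA^N_\omega|_{\ker y(\omega)}}=o(\norm{\bA^N_\omega})\qquad\text{as }N\to\infty\text{ with }\sigma^N\omega\in G^*.
\end{equation}
Each of $x(\omega)$ and $y(\omega)$ is visible with positive probability. Insert a word from Lemma \ref{lem:twist}(i) between the past and the future. Since there are countably many words, \eqref{eq:qb} shows that $y(\omega)(x(\omega))\ne0$ with positive probability. By equivariance and ergodicity this holds almost surely. Thus, along the times in \eqref{eq:dual},
\begin{equation}\label{eq:ratio}
\norm{\bA^N_\omega x(\omega)}\ge c(\omega)\norm{\bA^N_\omega}\quad\text{with }c(\omega)>0,\qquad\text{and}\qquad c_k(A^N_\omega)/c_{k+1}(A^N_\omega)\to\infty.
\end{equation}

Let $\phi_{k-1},\phi_k,\phi_d$ be the logarithms of the one-step expansion factors on the lines $\wedge^{k-1}E_{k-1}$, $[x]$ and $\wedge^dE_d$, with $\phi_0=0$. They are bounded above, and their means are $\Lambda_{k-1}$, $\Lambda_k$ and $\Lambda_d$. So the function
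\[
\phi=(d-k+1)\phi_k-(d-k)\phi_{k-1}-\phi_d
\]
is integrable with mean zero. But by \eqref{eq:ratio}, along the same times,
\[
\sum_{t<N}\phi(\sigma^t\omega)\ge\sum_{j=k+1}^d\log\frac{c_k(A^N_\omega)}{c_j(A^N_\omega)}-C(\omega)\to\infty.
\]
This contradicts Atkinson's theorem \cite{Atk}: for a.e.\ $\omega\in G^*$, the Birkhoff sums of a mean-zero function lie in $[-1,1]$ at infinitely many return times to $G^*$.
\end{proof}

\section{Application to random expanding maps}\label{sec:maps}

Fix a degree $q\ge2$ and $\rho>0$. Let $\Ann_\rho=\{x\in\C/\Z:|\im x|<\rho\}$, and let $\cO_\rho$ be the space of holomorphic functions on $\Ann_\rho$. Let $\cB\subset\cO_\rho$ consist of those $h$ for which $h$ and $h'$ extend continuously to the boundary, with norm $\sup|h|+\sup|h'|$. Trigonometric polynomials are dense in $\cB$. Let $\cU$ be the set of maps $T(x)=qx+h(x)$, $h\in\cB$, such that
\[
\re T'>1\ \text{ on }\{|\im x|\le\rho\},\qquad\pm\im T>\rho\ \text{ on }\{\im x=\pm\rho\}.
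\]
We regard $\cU$ as an open convex subset of $\cB$. Its real elements are expanding circle maps. Every real-analytic map of degree $q$ with $T'>1$ lies in $\cU$ when $\rho$ is small.

For $T\in\cU$ there are $\rho_-<\rho<\rho_+$, locally independent of $T$, such that $T$ has a holomorphic inverse $\tau$ that maps $\{|\im x|<\rho_+\}$ into $\{|\im x|<\rho_-\}$. The Perron--Frobenius operator
\[
L_Tf(x)=\sum_{j=0}^{q-1}f(\tau(x+j))\,\tau'(x+j)
\]
is trace class on the Hardy space $\cH=\{f:\sum_je^{4\pi\rho|j|}|\hat f(j)|^2<\infty\}$, and it is holomorphic in $T$. For $\mathbf T\in\cU^m$ we write $L_{\mathbf T}=(L_{T_1},\dots,L_{T_m})$. For real maps, the exceptional exponents on the Sobolev spaces used in \cite{Cr} are the leading exponents on $\cH$ \cite[Appendix A]{GTQ}.

An \emph{approximation scheme} is a sequence of bounded operators $S_n$ on $\cH$ that preserve $\int_0^1f$ and converge strongly to the identity. Examples are Fourier truncation and convolution with probability measures that tend to $\delta_0$, such as Fej\'er, Gaussian or uniform kernels.

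Let $\gamma=\gamma_1\times\dots\times\gamma_m$, where each $\gamma_i$ is a Gaussian measure with arbitrary mean and full support in the real part of $\cB$. For instance, we may add to any given real map the series
\[
\epsilon\sum_{j\ge0}(1+j)^{-3}e^{-2\pi\rho j}(\xi_j\cos2\pi jx+\xi_j'\sin2\pi jx)
\]
with independent standard normal coefficients.

\begin{theorem}\label{thm:maps}
Let $\PP$ satisfy \eqref{eq:qb}, and let $\mathbf T$ have law $\gamma$ conditioned on $\cU^m$. Almost surely, all the exponents $\lambda_k(L_{\mathbf T})$ are finite, and $0=\lambda_1>\lambda_2>\lambda_3>\cdots$. For every approximation scheme and every $k$:
\begin{enumerate}
\item $\lambda_k(S_nL_{\mathbf T})\to\lambda_k(L_{\mathbf T})$ in probability;
\item the projection $\Pi_k(\omega)$ of $S_nL_{\mathbf T}$ is defined with probability tending to one, and converges in operator norm to that of $L_{\mathbf T}$, in probability with respect to $(\mathbf T,\omega)$.
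\end{enumerate}
\end{theorem}

We give two examples before the proof. A Blaschke product that expands the circle, and whose fixed point in the disc has multiplier $\kappa\ne0$, has non-zero eigenvalues $1$ and $\kappa^j,\bar\kappa^j$ for $j\ge1$ \cite{BJS}.

\begin{example}\label{ex:open}
Let $T_1$ be near such a Blaschke product with $\kappa\notin\R$. Its second and third eigenvalues are then complex conjugates, so no tuple containing $T_1$ is $2$-hyperbolic. On this open set of tuples we almost surely have $\lambda_2>\lambda_3$. The hypothesis of \cite{Cr} therefore fails for every splitting that goes beyond the top space, while Theorem \ref{thm:maps} applies.
\end{example}

\begin{example}\label{ex:collapse}
On the unit circle, compose $\zeta\mapsto\zeta^2$ and $\zeta\mapsto\big((\zeta+\frac14)/(1+\frac\zeta4)\big)^2$ independently, using the first with probability in $(0,\frac12)$. All exponents are finite \cite{GTQ}. Let $S_n$ be the $n$th Fej\'er operator. The transfer operator of the doubling map halves even frequencies and annihilates odd ones, so a power of $S_nL_{T_1}$ has rank one. Thus $\lambda_2(S_nL_{\mathbf T})=-\infty$ for all $n$, and convergence cannot hold for every tuple.

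Restrict these operators to mean-zero functions and take their direct sums with multiplication by $z$ on $\C$. The resulting family is $1$-hyperbolic for large $|z|$, and its gap closes only on the circle $\log|z|=\lambda_2(L_{\mathbf T})$. Convergence fails everywhere inside this circle.
\end{example}

\subsection{Most tuples of complex maps are typical}

Differentiation identifies $H=\{F\in\cO_\rho:F'\in\cH\}/\C$ with the mean-zero subspace of $\cH$. Under this identification $L_T$ becomes
\[
M_TF(x)=\sum_{j=0}^{q-1}F(\tau(x+j)).
\]
This formula maps $\cO_{\rho_-}$ continuously into $\cO_{\rho_+}$. We call $\mathbf T$ typical if $(M_{T_1},\dots,M_{T_m})$ is typical on $H$, and we write $M_w$ for the products. The derivative of $M_T$ in a direction $\zeta\in\cB$ is
\begin{equation}\label{eq:der}
(\delta_\zeta M_T)F=-M_T(\zeta F'/T').
\end{equation}
If $\zeta=\xi\circ T$ for a trigonometric polynomial $\xi$, this equals $-\xi\,(M_TF)'$.

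The continuous functionals on $\cO_\rho$ form an $\cO_\rho$-module under $(f\varphi)(\zeta)=\varphi(f\zeta)$. Any $\psi M_T$ with $\psi\in H^*$ is such a functional. In particular, so is every element of $\cV^*(M_w)$.

\begin{lemma}\label{lem:indep}
Elements of $\cV^*(M_w)$ that are linearly independent over $\C$ are linearly independent over $\cO_\rho$.
\end{lemma}

\begin{proof}
Otherwise, after a change of basis, there is a relation $\sum_{i=1}^df_i\varphi_i=0$ with $d\ge1$ in which both $(f_i)$ and $(\varphi_i)$ are independent over $\C$. By Hurwitz's theorem, the number of zeros in $\Ann_{\rho_-}$ of a non-trivial combination of the $f_i$ is bounded. Choose $n$ so that $Q=q^{n|w|}$ exceeds this bound. The operator $M=M_w^n$ has the form $MF(x)=\sum_{j<Q}F(\tau(x+j))$, where $\tau$ is injective and $\tau(x+Q)=\tau(x)+1$. Write $\varphi_i=\psi_iM$ with $\psi_i\in H^*$.

For each $x\in\Ann_{\rho_+}$, the $Q$ points $\tau(x+j)$ are distinct in $\Ann_{\rho_-}$. So the values of $(f_i)_{i\le d}$ at these points span $\C^d$. With $\zeta_l(x)=e^{2\pi ilx}$ for $0\le l<Q$, the Vandermonde determinant shows that the matrix $(M(f_i\zeta_l)(x))_{i,l}$ has rank $d$ at every $x$. By the B\'ezout identity for its minors, it has a right inverse with entries in $\cO_{\rho_+}$.

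Hence, for any trigonometric polynomials $G_i$, there are $\eta_l\in\cO_{\rho_+}$ with $\sum_l\eta_lM(f_i\zeta_l)=G_i$ for all $i$. The function $\zeta=\sum_l\zeta_l\cdot(\eta_l\circ\tau^{-1})$ then satisfies $M(f_i\zeta)=G_i$. It is holomorphic on the image of $\tau$, which is an essential annulus in $\C/\Z$. By Runge's theorem it is a locally uniform limit there of trigonometric polynomials. Our relation therefore gives $\sum_i\psi_i(G_i)=0$. As the $G_i$ are arbitrary, every $\psi_i$ vanishes, which is a contradiction.
\end{proof}

Let $F_j$ and $\varphi_i$ be dual bases of a Riesz subspace of $M_T$ belonging to finitely many non-zero eigenvalues. By \eqref{eq:der} and Lemma \ref{lem:indep}, the functionals $\zeta\mapsto\varphi_i((\delta_\zeta M_T)F_j)$ are linearly independent. Equivalently, if $P$ is the Riesz projection, then
\begin{equation}\label{eq:onto}
\zeta\mapsto P(\delta_\zeta M_T)P\quad\text{maps }\cB\text{ onto the endomorphisms of }PH.
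\end{equation}

Call a subset of $\cU^j$ \emph{thin} if it is a countable union of sets with empty interior, each of which is the common zero set of some holomorphic functions on a ball.

\begin{lemma}\label{lem:pinch}
Outside a thin subset of $\cU$, the operator $M_T$ has infinitely many non-zero eigenvalues, and they are simple and multiplicatively independent. The ratio of two distinct local branches of simple non-zero eigenvalues is never constant.
\end{lemma}

\begin{proof}
The operator $M_T$ has fewer than $j$ non-zero eigenvalues exactly when $\operatorname{tr}\wedge^iM_T=0$ for all $i\ge j$. These traces are holomorphic on the connected set $\cU$. They do not all vanish at a Blaschke product near $qx$ with non-zero multiplier, so this condition is thin.

Next consider a ball on which a circle $|\mu|=t$ avoids the spectrum. The matrix of $M_T$ on the Riesz subspace for $|\mu|>t$, in the local frame $P(T)F_j$, has derivative $P(\delta_\zeta M_T)P$. By \eqref{eq:onto} its values fill an open set of matrices. This proves the claim about ratios. It also shows that the discriminant, and the holomorphic functions $\prod_\pi(\prod_i\mu_{\pi(i)}^{n_i}-1)$, do not vanish identically. Here $\pi$ ranges over permutations and $(n_i)$ is any non-zero integer vector. Countably many balls and circles suffice.
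\end{proof}

\begin{proposition}\label{prop:thin}
Fix $T_b$ outside the thin set of Lemma \ref{lem:pinch}. Then the set of $(T_a)_{a\ne b}$ for which (T) or (V) fails is thin.
\end{proposition}

\begin{proof}
Each minor in (T) is holomorphic in $T_a\in\cU$. By \eqref{eq:onto} it is not identically zero near $T_a=T_b$.

For (V), fix a word $w$ and a ball on which a circle $|\mu|=t$ avoids the spectrum of $M_w$. Let $P$ be the Riesz projection for $|\mu|>t$. Failure of (V) on the range of $P$, or of its transpose, means that a family of holomorphic minors vanishes. We must show that this cannot happen on an open set.

If $w$ is a power of $b$ there is nothing to prove. In general, $M_b$ maps $\cV(M_{bw'})$ isomorphically onto $\cV(M_{w'b})$, respecting eigenvalues, and it acts bijectively on $\cV^*(M_b)$. The transposed statements also hold. So we may move letters $b$ from one end of $w$ to the other.

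We will vary a single map $T_a$ with $a\ne b$. Put $R=(\mu-M_w)^{-1}$, and let $\oint$ denote $(2\pi i)^{-1}$ times the integral over a contour that encloses only the eigenvalues with $|\mu|>t$, and not $0$. Then
\begin{equation}\label{eq:dP}
\delta P=\oint R\,(\delta M_w)\,R\,d\mu,\qquad R=\mu^{-1}(1+M_wR)=\mu^{-1}(1+RM_w).
\end{equation}

\paragraph{Right eigenvectors.}
Assume that $w$ ends in $a\ne b$. Suppose that, for an open set of $T_a$, the range of $P$ contains a non-zero vector annihilated by $\cV^*(M_b)$. Near a point where the space of such vectors has minimal dimension, we can choose one, $F$, holomorphically in $T_a$. We differentiate at this point. The space $Y=\{\chi\in\cV^*(M_b):\chi P=0\}$ is infinite-dimensional. From $F=PF$ and $\chi(F)\equiv0$ we get $\chi((\delta P)F)=0$ for all $\chi\in Y$.

Take the direction $\zeta=\xi\circ T_a$, and let $G\in PH$ solve $M_wG=F$. By \eqref{eq:dP},
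\[
(\delta P)F=(\delta M_w)G+M_w\oint\mu^{-1}R(\delta M_w)RF\,d\mu=-\xi F'+M_aW\xi,
\]
where $W:\cB\to H$ is a bounded operator. Here $-\xi F'$ comes from differentiating the last letter of $w$.

Now $F'$ is a non-zero element of $\cO_{\rho_+}$. Choose $\rho'\in(\rho,\rho_+)$ so that it has no zeros on $\partial\Ann_{\rho'}$. On the Hardy space of $\Ann_{\rho'}$, multiplication by $F'$ is Fredholm, and $M_aW$ (normalised to have mean zero) is compact. So $\xi\mapsto-\xi F'+M_aW\xi$ has range of finite codimension. This range is annihilated by $Y$, and the Hardy space is dense in $H$. Thus $Y$ is finite-dimensional, which is a contradiction.

\paragraph{Left eigenvectors.}
Assume now that $w$ begins with $a\ne b$. Suppose that, for an open set of $T_a$, some $\varphi=\varphi P\ne0$ annihilates $\cV(M_b)$. As before, at a suitable point we have $\varphi((\delta P)F)=0$ for all $F$ in the infinite-dimensional space $Y=\cV(M_b)\cap\ker P$. Let $\psi=\psi P$ solve $\psi M_w=\varphi$. By \eqref{eq:dP},
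\[
0=\psi((\delta M_w)F)+\oint\mu^{-1}\,\varphi R\,(\delta M_w)\,RM_wF\,d\mu.
\]
Expand $\varphi R$ in a basis of the finite-dimensional space $H^*P$, and expand $\delta M_w$ by the product rule and \eqref{eq:der}. In the first term, the initial letter of $w$ contributes $-\varphi(\zeta F'/T_a')$. Every other contribution depends on $F$ only through $M_aF$. Since the functions $\zeta/T_a'$ are dense in $\cO_\rho$, we obtain a finite relation
\[
F'\varphi+\sum_l(W_lM_aF)'\varphi_l=0\qquad(F\in Y).
\]
Here the operators $W_l$ are bounded on $H$, the functionals $\varphi_l$ are continuous on $\cO_\rho$, and neither depends on $F$.

By Lemma \ref{lem:indep}, $\varphi$ is not a torsion element. Passing to the field of fractions and clearing denominators, we find an $\cO_\rho$-linear map from the module generated by $\varphi$ and the $\varphi_l$ to $\cO_\rho$ that sends $\varphi$ to some $f_0\ne0$. Applying it gives
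\[
f_0F'+\sum_lf_l\,(W_lM_aF)'=0\qquad(F\in Y),
\]
with fixed $f_l\in\cO_\rho$. Choose $\rho'\in(\rho_-,\rho)$ so that $f_0$ has no zeros on $\partial\Ann_{\rho'}$. By the maximum principle,
\[
\sup_{\Ann_{\rho'}}|F'|\le C\norm{M_aF}_H\le C'\sup_{\Ann_{\rho_-}}|F'|\qquad(F\in Y).
\]
By Montel's theorem $Y$ is finite-dimensional, which is again a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:maps}}

We need one more lemma. The principle that convergence of exponents forces convergence of Oseledets spaces is due to Ochs \cite{Ochs}; the argument below follows \cite{FGQ3}.

\begin{lemma}\label{lem:spaces}
Let $B_n\to A$ in norm, where these are tuples of compact operators on a separable Hilbert space. Suppose that $\lambda_j(B_n)\to\lambda_j(A)$ for $j\le k+1$, and that $\lambda_k(A)>\lambda_{k+1}(A)$. Then the projections $\Pi_k(\omega)$ converge in norm, in $\PP$-probability.
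\end{lemma}

\begin{proof}
Use bold letters for $k$th exterior powers. Let the unit vectors $x_n(\omega)$ and $x(\omega)$ represent the fast spaces of $B_n$ and $A$. The function $\log(\norm{\mathbf B^N_{n,\omega}}/\norm{\mathbf B^N_{n,\omega}x_n})$ is non-negative. As $n\to\infty$, its mean tends to $\E\log\norm{\bA^N_\omega}-N\Lambda_k(A)$, which is $o(N)$. The corresponding function for $A$ has this mean too.

Fix $0<g<\lambda_k(A)-\lambda_{k+1}(A)$. Take $N$ large, and then $n$ large. By Markov's inequality and the subadditive ergodic theorem, with probability close to one we have
\[
\min\{\norm{\bA^N_\omega x_n},\norm{\bA^N_\omega x}\}\ge e^{-gN/4}\norm{\bA^N_\omega},\qquad\norm{\wedge^2\bA^N_\omega}\le e^{-gN}\norm{\bA^N_\omega}^2.
\]
The sine of the angle between $\bA^N_\omega x_n$ and $\bA^N_\omega x$ is then at most $e^{-gN/2}$. Since $\mathbf B^N_{n,\omega}\to\bA^N_\omega$, the lines $[x_n(\sigma^N\omega)]$ and $[x(\sigma^N\omega)]$ are close. So the fast spaces converge in probability. Transposition gives the same for the slow spaces, and the projections depend continuously on complementary pairs.
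\end{proof}

We use the following facts about a Gaussian measure with full support \cite{Bogachev}. Its Cameron--Martin space is dense. For every finite-dimensional subspace $Y$ of that space, its conditional measures on the cosets of $Y$ are absolutely continuous.

\paragraph{Thin sets are null.}
Let $f\not\equiv0$ be holomorphic on a ball. At every point, some iterated derivative of $f$ along a fixed countable dense set of Cameron--Martin directions is non-zero. So $\{f=0\}$ is covered by countably many sets $\{f_1=0,\ \partial_ef_1\ne0\}$. Each of these meets every line parallel to $e$ in a countable set. Hence thin sets are null for every complex translate of a product of the $\gamma_i$.

The typical tuples form a Borel set. By Lemma \ref{lem:pinch}, Proposition \ref{prop:thin} and Fubini's theorem, $\gamma$-almost every $\mathbf T\in\cU^m$ is typical. Here the conjugation in (P) is $F(x)\mapsto\overline{F(\bar x)}$.

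\paragraph{Finite-dimensional slices.}
Choose countably many holomorphic functions $f_j$, defined on balls in $\cU$, that represent all ratios of two distinct simple non-zero eigenvalues. None is constant, by Lemma \ref{lem:pinch}. By Baire's theorem, the Cameron--Martin space of $\gamma_i$ contains a vector $\zeta_i$ with $\partial_{\zeta_i}f_j\not\equiv0$ for every $j$. Let $Y_i$ be any finite-dimensional subspace of that space containing $\zeta_i$. Choose a basis of each $Y_i$, put $Y=Y_1\times\dots\times Y_m$, and consider the convex open set
\[
U_{\mathbf T}=\{z\in Y\otimes\C:\mathbf T+z\in\cU^m\}.
\]
We claim that for $\gamma$-a.e.\ $\mathbf T$, almost every coordinate line in $U_{\mathbf T}$ consists of typical tuples.

Let $e$ be a basis vector of $Y_a$, and choose $b\ne a$. The set $\{\partial_{\zeta_b}f_j=0\}$ is thin. The set $\{|f_j|=1,\ \partial_{\zeta_b}f_j\ne0\}$ meets each complex line parallel to $\zeta_b$ in a set of zero area. So for almost every $(\mathbf T,z)$ with $z\in U_{\mathbf T}$, the map $T_b+z_b$ satisfies (P) with distinct moduli. This map does not change along the complex line $\mathbf T+z+\C e$.

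By Proposition \ref{prop:thin} and Fubini's theorem, for almost every $(\mathbf T,z)$, all tuples $\mathbf T+z+se\in\cU^m$ with $s\in\mathbb Q+i\mathbb Q$ are typical with respect to $b$. Each of the zero sets that make up the thin set of Proposition \ref{prop:thin} then meets the complex line in a discrete set. The line therefore contains only countably many atypical tuples. Almost every real line in it with direction $e$ or $ie$ avoids them, and the claim follows.

\paragraph{Convergence.}
Fix $k$. We have just seen that there is $T_*\in\cU$ whose infinitely many non-zero eigenvalues have distinct moduli. The constant tuple $(T_*,\dots,T_*)$ is $k$-hyperbolic on $H$, with $|\cdot|=\norm\cdot$ and $r=0$. By \cite{Cr}, so are all tuples in an open neighbourhood $\mathcal W$ of it.

Suppose that $\mathbf T$ satisfies the claim and that $\mathbf T+U_{\mathbf T}$ meets $\mathcal W$. Let $A(z)$ and $B_n(z)$ be the restrictions of $L_{\mathbf T+z}$ and $S_nL_{\mathbf T+z}$ to mean-zero functions. Since the operators $L_T$ are compact, $B_n\to A$ in norm, locally uniformly on $U_{\mathbf T}$. By Lemma \ref{lem:psh}, $\Lambda_k(A(z))$ is finite on almost every coordinate line, and at almost every real $z$. By the claim and Theorem \ref{thm:simple}, \eqref{eq:gap} holds on almost every coordinate line. Theorem \ref{thm:family} now shows that $\Lambda_k(B_n)\to\Lambda_k(A)$ locally in measure on $U_{\mathbf T}\cap Y$.

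Integrate over the cosets of $Y$. We obtain almost sure finiteness of $\Lambda_k$, and convergence in probability, on the event that $\mathbf T+U_{\mathbf T}$ meets $\mathcal W$. As $Y$ increases through a sequence with dense union, these events exhaust the real tuples. So on mean-zero functions all exponents are almost surely finite, and they converge in probability. They are simple by Theorem \ref{thm:simple}.

Both $L_{\mathbf T}$ and $S_nL_{\mathbf T}$ act as the identity on the quotient of $\cH$ by the mean-zero functions, which adds one exponent equal to $0$. For real expanding maps the other exponents are negative, by exponential decay of random correlations (see \cite{Bal} and \cite[Appendix A]{GTQ}). This proves everything except the statement about projections. For that, note that every subsequence has a further subsequence along which all exponents converge almost surely, and apply Lemma \ref{lem:spaces}. \qed

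\appendix
\section{Proofs for Section \ref{sec:prelim}}\label{app}

\begin{proof}[The proof of Lemma \ref{lem:vol}]
Suppose that $G=(\varphi_i(Sx_j))$ is an $l\times l$ matrix formed from unit vectors and functionals. It factors through $S$ by two maps of norm at most $\sqrt l$, so its singular values satisfy $c_i(G)\le l\,c_i(S)$. This gives the upper bound on $v_k$. For the lower bound, choose $x_i$ successively in $\bigcap_{j<i}\ker(\varphi_jS)$ with $\norm{Sx_i}$ nearly maximal, and let $\varphi_i$ norm $Sx_i$. The resulting matrix is triangular.

Call an exterior product of $k$ unit vectors, or of $k$ unit functionals, \emph{elementary}. Write $\mathbf S=\wedge^kS$, so that $v_k(S)=\sup|y(\mathbf Sx)|$ over elementary $x,y$. If $e$ is elementary, an Auerbach basis of the image of its span shows that $\mathbf S_1e=\alpha x$, with $x$ elementary and $|\alpha|\le v_k(S_1)$. This proves submultiplicativity. Similarly, using Goldstine's theorem, if $f$ is elementary then $f\mathbf S_3=\beta y$, with $y$ elementary and $|\beta|\le v_k(S_3)$.

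Let $x',y'$ also be elementary. Let $G$ be the $2k\times2k$ matrix of $S_2$ formed from the factors of $x,x'$ and $y,y'$. The number
\[
y(\mathbf S_2x)\,y'(\mathbf S_2x')-y(\mathbf S_2x')\,y'(\mathbf S_2x)
\]
is a $2\times2$ minor of $\wedge^kG$. Its modulus is therefore at most
\[
\norm{\wedge^{k-1}G}\,\norm{\wedge^{k+1}G}\le C_k\,v_{k-1}(S_2)\,v_{k+1}(S_2).
\]
Multiplying by $|\alpha\beta|$ shows that $|f(\mathbf S_3\mathbf S_2x')|\,|y'(\mathbf S_2\mathbf S_1e)|$ is at most the right side of \eqref{eq:three}. Now take suprema over $e,f,x',y'$.
\end{proof}

\begin{proof}[The proof of Lemma \ref{lem:psh}]
Compactness is standard, as is the fact that $L^1_{\rm loc}$ convergence of subharmonic functions implies $W^{1,1}_{\rm loc}$ convergence \cite[Section 3.2]{Hor}. The mollifications of a subharmonic function converge to it both pointwise and in $W^{1,1}_{\rm loc}$. Hence its pointwise restriction to almost every coordinate line is locally absolutely continuous, and its pointwise restriction to a hyperplane is its trace. By Fubini's theorem, a subsequence of $(u_n)$ converges in $W^{1,1}_{\rm loc}$ on almost every coordinate line. This proves (a).

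For (b), work in a polydisc. The trace theorem gives $L^1_{\rm loc}$ convergence on $\{\im z_1=0\}$, which settles the case $p=1$. In general, along a subsequence, $u_n(z_1,\cdot)\to u_\infty(z_1,\cdot)$ in $L^1_{\rm loc}$ for almost every real $z_1$. Induction on $p$ gives convergence in measure along this subsequence. Since we may start from any subsequence, (b) follows.
\end{proof}

\begin{proof}[The proof of Lemma \ref{lem:bmo}]
The first estimate follows from the John--Nirenberg inequality. For the second, let $s=\norm f_*$, and let $Q$ range over the maximal dyadic subintervals of $I$ on which the mean of $|f|$ exceeds $s$. Outside them $|f|\le s$ almost everywhere. On each of them the mean of $|f|$ is at most $2s$, so John--Nirenberg gives $\int_Q|f|^3\le Cs^3|Q|\le Cs\int_Q|f|^2$. Summing proves the estimate.

For the last claim, we may assume that the disc is $\{|z|<4\}$ and $I=[-1,1]$. By the Riesz decomposition, it suffices to treat positive harmonic functions and the Green functions $G(\cdot,\zeta)$. Harnack's inequality covers the harmonic functions and the case $|\zeta|>2$. If $|\zeta|\le2$, then $G(\cdot,\zeta)$ is bounded below on $I$ by a positive constant. It differs by a bounded function from $-\log|\cdot-\zeta|$, whose $\norm\cdot_*$ norm is bounded uniformly in $\zeta$.
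\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Atk} G.~Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) 13 (1976), 486--488.

\bibitem{AEV} A.~Avila, A.~Eskin and M.~Viana, \emph{Continuity of the Lyapunov exponents of random matrix products}, arXiv:2305.06009.

\bibitem{AV} A.~Avila and M.~Viana, \emph{Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. 198 (2007), 1--56.

\bibitem{Bal} V.~Baladi, \emph{Correlation spectrum of quenched and annealed equilibrium states for random expanding maps}, Comm. Math. Phys. 186 (1997), 671--700.

\bibitem{BJS} O.~F.~Bandtlow, W.~Just and J.~Slipantschuk, \emph{Spectral structure of transfer operators for expanding circle maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 31--43.

\bibitem{BN} O.~F.~Bandtlow and F.~Naud, \emph{Lower bounds for the Ruelle spectrum of analytic expanding circle maps}, arXiv:1605.06247.

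\bibitem{BC} M.~Bessa and M.~Carvalho, \emph{On the spectrum of infinite dimensional random products of compact operators}, arXiv:0709.3496.

\bibitem{Bl} A.~Blumenthal, \emph{A volume-based approach to the multiplicative ergodic theorem on Banach spaces}, Discrete Contin. Dyn. Syst. 36 (2016), 2377--2403.

\bibitem{Bogachev} V.~I.~Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{Bog} T.~Bogensch\"utz, \emph{Stochastic stability of invariant subspaces}, Ergodic Theory Dynam. Systems 20 (2000), 663--680.

\bibitem{BGS} J.~Bourgain, M.~Goldstein and W.~Schlag, \emph{Anderson localization for Schr\"odinger operators on $\Z$ with potentials given by the skew-shift}, Comm. Math. Phys. 220 (2001), 583--621.

\bibitem{Cr} H.~Crimmins, \emph{Stability of hyperbolic Oseledets splittings for quasi-compact operator cocycles}, arXiv:1912.03008.

\bibitem{Doan} T.~S.~Doan, \emph{Genericity of Lyapunov spectrum of bounded random compact operators on infinite-dimensional Hilbert spaces}, arXiv:2303.14359.

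\bibitem{DF} P.~Duarte and C.~Freijo, \emph{Continuity of the Lyapunov exponents of non-invertible random cocycles with constant rank}, arXiv:2210.14851.

\bibitem{DG} P.~Duarte and T.~Graxinha, \emph{H\"older continuity of Lyapunov exponents for non-invertible and non-compact random cocycles}, arXiv:2506.04124.

\bibitem{DK} P.~Duarte and S.~Klein, \emph{Lyapunov Exponents of Linear Cocycles: Continuity via Large Deviations}, Atlantis Press, 2016.

\bibitem{FGQ1} G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas, \emph{Stability and approximation of random invariant densities for Lasota--Yorke map cocycles}, Nonlinearity 27 (2014), 647--660.

\bibitem{FGQ2} G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas, \emph{Stochastic stability of Lyapunov exponents and Oseledets splittings for semi-invertible matrix cocycles}, Comm. Pure Appl. Math. 68 (2015), 2052--2081.

\bibitem{FGQ3} G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas, \emph{Hilbert space Lyapunov exponent stability}, Trans. Amer. Math. Soc. 372 (2019), 2357--2388.

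\bibitem{FLQ} G.~Froyland, S.~Lloyd and A.~Quas, \emph{Coherent structures and isolated spectrum for Perron--Frobenius cocycles}, Ergodic Theory Dynam. Systems 30 (2010), 729--756.

\bibitem{GLN} S.~Galatolo, V.~Lucarini and I.~Nisoli, \emph{Ulam approximation for nonautonomous systems: equivariant measures and linear response}, arXiv:2606.02889.

\bibitem{GM} I.~Ya.~Gol'dsheid and G.~A.~Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44:5 (1989), 11--71.

\bibitem{GS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001), 155--203.

\bibitem{GTP} C.~Gonz\'alez-Tokman and J.~Peters, \emph{Prevalence of stability for smooth Blaschke product cocycles fixing the origin}, arXiv:2305.10774.

\bibitem{GTQ0} C.~Gonz\'alez-Tokman and A.~Quas, \emph{A concise proof of the multiplicative ergodic theorem on Banach spaces}, J. Mod. Dyn. 9 (2015), 237--255.

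\bibitem{GTQ} C.~Gonz\'alez-Tokman and A.~Quas, \emph{Stability and collapse of the Lyapunov spectrum for Perron--Frobenius operator cocycles}, J. Eur. Math. Soc. 23 (2021); arXiv:1806.08873.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete 69 (1985), 187--242.

\bibitem{Hor} L.~H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{Jez} M.~J\'ez\'equel, \emph{Properties of resonant states for generic smooth expanding maps}, arXiv:2607.25686.

\bibitem{KL} G.~Keller and C.~Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 141--152.

\bibitem{LY} F.~Ledrappier and L.-S.~Young, \emph{Stability of Lyapunov exponents}, Ergodic Theory Dynam. Systems 11 (1991), 469--484.

\bibitem{Ochs} G.~Ochs, \emph{Stability of Oseledets spaces is equivalent to stability of Lyapunov exponents}, Dynam. Stability Systems 14 (1999), 183--201.

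\end{thebibliography}
\end{document}
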